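\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Smooth cubes with negative Ehrhart coefficients]{Smooth combinatorial cubes with negative Ehrhart coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castillo, Liu, Nill and Paffenholz proved that in every dimension $n\ge3$ some smooth lattice polytope has negative Ehrhart coefficients in all degrees $1,\ldots,n-2$. We give a short proof, which consists of one lattice point count and one limit. The polytopes used are combinatorial cubes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $P\subset\RR^n$ be an $n$-dimensional \emph{lattice polytope}, that is, a polytope whose vertices lie in $\ZZ^n$. One calls $P$ \emph{smooth} if exactly $n$ edges leave every vertex and their primitive direction vectors are a basis of $\ZZ^n$. Such a polytope encodes a nonsingular projective toric variety together with an ample divisor, as explained in \cite{CLS}.

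By a theorem of Ehrhart \cite{Ehrhart}, the number $i(P,t):=|tP\cap\ZZ^n|$ is a polynomial of degree $n$ in the positive integer $t$, the \emph{Ehrhart polynomial} of $P$. Its coefficients in degrees $0$, $n-1$ and $n$ are positive for every $P$ (see \cite{BR}). This leaves $n-2$ coefficients whose signs can vary, and \cite{Survey} surveys what is known about them. The linear coefficient of a tall Reeve tetrahedron is negative, and Hibi, Higashitani, Tsuchiya and Yoshida \cite{HHTY} made all $n-2$ coefficients negative by multiplying such a tetrahedron with a dilated cube. These products are not smooth. The smooth case is the subject of a question of Bruns \cite[Question~7.1]{Bruns}.

\begin{question}
Does smoothness force all Ehrhart coefficients of a lattice polytope to be positive?
\end{question}

Castillo, Liu, Nill and Paffenholz showed that it does not, in the strongest possible sense.

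\begin{theorem}[{\cite[Theorem~1.2]{CLNP}}]\label{main}
For every $n\ge3$ there is an $n$-dimensional smooth lattice polytope $P$ for which the coefficients of $t,t^2,\ldots,t^{n-2}$ in $i(P,t)$ are all negative.
\end{theorem}

Their proof cuts off all vertices of a $3$-cube $k$ times in succession and follows the Ehrhart polynomial through these steps by inclusion-exclusion. It then multiplies by a cube whose side length is tuned to $k$ and $n$, and bounds the coefficients of the product by a chain of estimates. To our knowledge, this has been the only proof that covers all dimensions.

In Section~\ref{sec:twisting} we prove Theorem~\ref{main} directly from the definitions, without cuts and without estimates. For a positive integer $a$, let $P_n(a)\subset\RR^n$ be given by
\begin{equation}\label{eq:def}
\begin{aligned}
0&\le x_1\le 1, &\qquad 0&\le x_2\le 1+ax_1,\\
0&\le x_3\le 1+a(1-x_1), &\qquad 0&\le x_k\le a\quad(4\le k\le n).
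\end{aligned}
\end{equation}
This polytope is smooth because the system is triangular, and its lattice points are easy to count because its slices are boxes. The count shows that
\[
\frac1a\, i\Bigl(P_n(a),\frac ua\Bigr)\ \longrightarrow\ -\frac u6\,(u+1)^{n-3}\qquad(a\to\infty),
\]
which gives all $n-2$ signs at once.

Two ingredients come from earlier work. First, $P_3(a)$ is the polytope $R_{1,a}$ of Liu, Tang, Tao and Zhang \cite[Section~4]{LTTZ}, who proved that it is smooth and has a negative linear coefficient for $a\ge9$. The slicing computation in Lemma~\ref{count-lemma} is theirs for $n=3$, and smoothness and lattice point counts for general Cayley sums of boxes are treated by Ferroni \cite{Ferroni}. The paper \cite{LTTZ} also has a $4$-dimensional example with two negative coefficients, so it covers the cases $n=3,4$ of Theorem~\ref{main}. In higher dimensions its results provide one negative coefficient at a time. Second, multiplying a $3$-polytope by a dilated cube is the idea of \cite{HHTY}, and it is used in \cite{CLNP} as well. What we add is to combine the two with \emph{the same parameter} $a$ in both factors. The resulting limit replaces both the estimates of \cite{CLNP} and the inequality between binomial coefficients needed in \cite{HHTY}.

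The construction also yields two refinements, which are not needed for the theorem and are proved in Section~\ref{sec:refinements}.

\begin{proposition}\label{main-prop}
Let $n\ge3$.
\begin{enumerate}
\item The coefficients of $t,\ldots,t^{n-2}$ in $i(P_n(a),t)$ are all negative if and only if $a(a-6n+12)>18$. In particular, one may take $a=6n$.
\item The polytope in Theorem~\ref{main} can be chosen with at most $n+4$ facets.
\end{enumerate}
\end{proposition}

In toric terms, the second part says that Picard rank at most $4$ suffices in every dimension. The examples of \cite{LTTZ} for $n=3,4$ have only $n+3$ facets, which suggests the following.

\begin{question}
Can the polytope in Theorem~\ref{main} be chosen with $n+3$ facets for every $n$?
\end{question}

\section{Twisting a box}
\label{sec:twisting}

Throughout, $n\ge3$ is fixed and $a$ is a positive integer.

\subsection{Preliminaries}

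\begin{lemma}\label{smooth-lemma}
$P_n(a)$ is an $n$-dimensional smooth lattice polytope.
\end{lemma}

\begin{proof}
The set $P_n(a)$ is nonempty and bounded. On it, the upper bound in each of the $n$ double inequalities \eqref{eq:def} is at least $1$, so the two sides are never both tight. At a vertex $v$ at least $n$ inequalities are tight, hence exactly one from each pair. Near $v$ the polytope is therefore given by $Ax\ge b$, where $b=Av$ is an integer vector and $A$ is a lower triangular integer matrix with diagonal entries $\pm1$. Thus $A^{-1}\in \mathrm{GL}_n(\ZZ)$. It follows that $v=A^{-1}b$ is a lattice point, and that the edges at $v$ point along the $n$ columns of $A^{-1}$, which are a basis of $\ZZ^n$.
\end{proof}

\begin{lemma}\label{count-lemma}
We have
\[
i(P_n(a),t)\ =\ \Bigl((t+1)^2(t+1+at)+\frac{a^2}{6}(t^3-t)\Bigr)(at+1)^{n-3}.
\]
\end{lemma}

\begin{proof}
A lattice point of $tP_n(a)$ has $x_1=s$ for some $s\in\{0,\ldots,t\}$. Given $s$, there are $(at+1)^{n-3}$ choices for $(x_4,\ldots,x_n)$ and
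\[
(t+1+as)\bigl(t+1+a(t-s)\bigr)\ =\ (t+1)(t+1+at)+a^2s(t-s)
\]
choices for $(x_2,x_3)$; see Figure~\ref{fig:slices}. Now sum over $s$, using
\[
\sum_{s=0}^t s(t-s)\ =\ \frac{t^2(t+1)}2-\frac{t(t+1)(2t+1)}6\ =\ \frac{t^3-t}{6}.\qedhere
\]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.32]
\draw (0,0) rectangle (2,8);
\foreach \x in {0,...,2} \foreach \y in {0,...,8} \fill (\x,\y) circle (.13);
\node at (1,-1.3) {$s=0$};
\draw (7,0) rectangle (12,5);
\foreach \x in {7,...,12} \foreach \y in {0,...,5} \fill (\x,\y) circle (.13);
\node at (9.5,-1.3) {$s=1$};
\draw (17,0) rectangle (25,2);
\foreach \x in {17,...,25} \foreach \y in {0,...,2} \fill (\x,\y) circle (.13);
\node at (21,-1.3) {$s=2$};
\end{tikzpicture}
\caption{The slices $x_1=s$ of $2P_3(3)$, with $27+9s(2-s)$ lattice points each.}
\label{fig:slices}
\end{figure}

\subsection{Proof of Theorem~\ref{main}}

Substituting $t=u/a$ in a polynomial and dividing by $a$ does not change the sign of any coefficient. By Lemma~\ref{count-lemma},
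\begin{equation}\label{eq:rescaled}
\frac1a\, i\Bigl(P_n(a),\frac ua\Bigr)
=\biggl(\frac1a\Bigl(\frac ua+1\Bigr)^2\Bigl(\frac ua+1+u\Bigr)+\frac{u^3}{6a^2}-\frac u6\biggr)(u+1)^{n-3}.
\end{equation}
As $a\to\infty$, this polynomial in $u$ converges coefficientwise to $-\frac u6(u+1)^{n-3}$, whose coefficients in degrees $1,\ldots,n-2$ are negative. Hence, for all large $a$, the coefficients of $i(P_n(a),t)$ in these degrees are negative too. By Lemma~\ref{smooth-lemma}, we can take $P=P_n(a)$. \qed

\subsection{Examples}

Every choice of one side from each double inequality in \eqref{eq:def} determines a vertex. So $P_n(a)$ is a combinatorial cube, with $2^n$ vertices and $2n$ facets. By Proposition~\ref{main-prop}, the least suitable value of $a$ is $9$ for $n=3$, it is $14$ for $n=4$, and it is $6n-11$ for $n\ge5$. The first three cases are
\begin{align*}
i(P_3(9),t)\ &=\ \tfrac{47}{2}t^3+21t^2-\tfrac32t+1,\\
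i(P_4(14),t)\ &=\ \tfrac{2002}{3}t^4+\tfrac{1445}{3}t^3-\tfrac{565}{3}t^2-\tfrac53t+1,\\
i(P_5(19),t)\ &=\ \tfrac{173641}{6}t^5+\tfrac{53542}{3}t^4-12140t^3-\tfrac{3145}{3}t^2-\tfrac16t+1,
\end{align*}
of which the first appears in \cite{LTTZ}. These polytopes contain $44$, $960$ and $33600$ lattice points. For comparison, the $5$-dimensional example in \cite[Section~2.5]{CLNP} contains more than $10^{19}$.

\section{Explicit parameters and few facets}
\label{sec:refinements}

In this section we write $m:=n-3$.

\subsection{Proof of the first part of Proposition~\ref{main-prop}}

The first factor in Lemma~\ref{count-lemma} equals
\[
1-qt+(2a+3)t^2+(q+2a+4)t^3,\qquad\text{where } q:=\frac{a^2}6-a-3.
\]
Put $g_k:=\binom mk a^k$ for $0\le k\le m$, and $g_k:=0$ otherwise. The coefficient of $t^j$ in $i(P_n(a),t)$ is then
\[
c_j\ =\ g_j-q\,g_{j-1}+(2a+3)\,g_{j-2}+(q+2a+4)\,g_{j-3}.
\]
In particular, $6c_1=6(ma-q)=18-a(a-6n+12)$. The stated condition is thus equivalent to $c_1<0$, and so it is necessary.

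Suppose that it holds. Then $q>ma$ and $a>6m+6$. For $0\le k\le m$ we get
\[
\frac{g_{k-1}}{g_k}=\frac{k}{a(m-k+1)}\le\frac ma<\frac16,
\]
and for $2\le j\le m+1$ we get
\[
\frac{g_j}{g_{j-1}}=\frac{a(m-j+1)}{j}\le\frac{a(m-1)}2<\frac{q-a}2.
\]
Therefore, for $2\le j\le m+1=n-2$,
\[
\frac{c_j}{g_{j-1}}\ <\ \frac{q-a}{2}-q+\frac{2a+3}{6}+\frac{q+2a+4}{36}\ =\ \frac{22-4a-17q}{36}\ <\ 0.
\]
Since $g_{j-1}>0$, the condition is also sufficient. \qed

\subsection{Proof of the second part of Proposition~\ref{main-prop}}

The polytope $P_3(a)$ has $6$ facets, so we may assume $m\ge1$. We replace the cube $[0,a]^m$ in $P_n(a)=P_3(a)\times[0,a]^m$ by the smooth simplex
\[
\{y\in\RR^m_{\ge0}: y_1+\cdots+y_m\le a\},
\]
whose Ehrhart polynomial is $\binom{at+m}{m}$. The new product is smooth, as both of its factors are, and it has $6+(m+1)=n+4$ facets. In \eqref{eq:rescaled} the factor $(u+1)^m$ becomes $\binom{u+m}{m}$, so the limit for $a\to\infty$ becomes
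\[
-\frac{u(u+1)(u+2)\cdots(u+m)}{6\cdot m!}.
\]
Its coefficients in degrees $1,\ldots,m+1=n-2$ are negative, and we conclude as in the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{BR}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, 2nd ed., Undergraduate Texts in Mathematics, Springer, New York, 2015.

\bibitem{Bruns}
W.~Bruns, \emph{The quest for counterexamples in toric geometry}, in: Commutative algebra and algebraic geometry (CAAG-2010), Ramanujan Math. Soc., 2013; arXiv:1110.1840.

\bibitem{CLNP}
F.~Castillo, Fu Liu, B.~Nill and A.~Paffenholz, \emph{Smooth polytopes with negative Ehrhart coefficients}, J. Combin. Theory Ser. A \textbf{160} (2018), 316--331; arXiv:1704.05532.

\bibitem{CLS}
D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{Ehrhart}
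E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

\bibitem{Ferroni}
L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, preprint (2026), arXiv:2609.10513.

\bibitem{HHTY}
T.~Hibi, A.~Higashitani, A.~Tsuchiya and K.~Yoshida, \emph{Ehrhart polynomials with negative coefficients}, Graphs Combin. \textbf{35} (2019), 363--371; arXiv:1506.00467.

\bibitem{LTTZ}
Feihu Liu, J.~Tang, S.~Tao and Z.~Zhang, \emph{Ehrhart positivity of smooth polytopes with few facets}, preprint (2026), arXiv:2610.27819.

\bibitem{Survey}
Fu Liu, \emph{On positivity of Ehrhart polynomials}, in: Recent trends in algebraic combinatorics, Springer, Cham, 2019; arXiv:1711.09962.

\end{thebibliography}

\end{document}
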